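\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A volume criterion for the Bernstein theorem]{A Volume Criterion for the Bernstein Theorem of the $k$-Hessian Equation without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions of the $k$-Hessian equation
$$S_k(D^2u)=1,\ \ \forall x\in\R^n,$$
where $2\leq k\leq n-1$. We prove that an admissible solution is a quadratic polynomial if and only if, for some quadratic polynomial $P$ with Hessian in the closed G{\aa}rding cone, the sub-level sets of $u-P$ are bounded and have Euclidean volume growth along one sequence of heights. The case $P=0$ removes convexity from the volume growth and reverse isoperimetric criteria of Du. It also replaces the pointwise quadratic lower bound in the theorem of Hu and Jiao by a condition on measure. The proof rests on a new a priori estimate. On an arbitrary bounded domain, the depth of the solution, the diameters of its interior sub-level components and its interior second derivatives are controlled by the volume of the domain alone.
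\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the entire solutions of
\begin{equation}\label{e1.1}
 S_k(D^2u)=1,\ \ \forall x\in\R^n,
\end{equation}
where $S_k(D^2u)$ is the $k$-th elementary symmetric polynomial of the eigenvalues of $D^2u$. The equation is elliptic on the G{\aa}rding cone
$$
 \Gamma_k\equiv\Big\{\lambda\in\R^n\Big|\ S_j(\lambda)>0,\ \ \forall j=1,\cdots,k\Big\}.
$$
We write $A\in\Gamma_k$ if the eigenvalues of the symmetric matrix $A$ lie in $\Gamma_k$, and we call $u$ \emph{admissible} if $D^2u\in\Gamma_k$ everywhere.

For $k=n$, every admissible entire solution is a quadratic polynomial, by the theorem of J\"orgens \cite{J}, Calabi \cite{C} and Pogorelov \cite{P}. For smaller $k$ this Bernstein property can fail: Warren \cite{W} found non-polynomial admissible solutions when $2k\leq n+1$. One therefore asks which additional conditions single out the quadratic polynomials.

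Bao-Chen-Guan-Ji \cite{BCGJ} treated strictly convex solutions with the lower bound
\begin{equation}\label{e1.2}
 u(x)\geq a_1|x|^2-a_2,\ \ a_1>0.
\end{equation}
Du \cite{D} then showed that, for strictly convex solutions, this pointwise bound can be traded for conditions on the sub-level sets $\Omega_t\equiv\{u<t\}$.

\begin{theo}[Du]\label{t1.1}
Let $2\leq k\leq n-1$, and let $u$ be a smooth, locally strictly convex solution of \eqref{e1.1} with $u(0)=0$ and $Du(0)=0$. Then $u$ is quadratic if and only if it has the volume growth
\begin{equation}\label{e1.3}
 \liminf_{t\to\infty}t^{-n/2}|\Omega_t|<\infty,
\end{equation}
and if and only if it satisfies the reverse isoperimetric inequality
\begin{equation}\label{e1.4}
 \liminf_{t\to\infty}\frac{\int_{\Omega_t}|Du|}{\Big(\int_{\Omega_t}(t-u)^{\frac n{n-1}}\Big)^{\frac{n-1}n}}<\infty.
\end{equation}
\end{theo}

The convex case is now understood completely. Convex entire solutions are always quadratic, by Chang-Yuan \cite{CY} for $k=2$ and by Zhou-Zhu \cite{ZZ} for $3\leq k\leq n-1$. For $k=2$ semiconvexity is enough, by Shankar-Yuan \cite{SY}; see \cite{QYZZ} for related quotient equations. Conditions such as \eqref{e1.3} and \eqref{e1.4} thus carry information only for solutions which are not known to be convex.

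For such solutions, the convexity accompanying \eqref{e1.2} was weakened by Li-Ren-Wang \cite{LRW}. It was removed by B. Wang \cite{BW} when $2k>n$, and finally by Hu-Jiao \cite{HJ} for all $k$.

\begin{theo}[Hu-Jiao]\label{t1.2}
Every smooth solution of \eqref{e1.1} which satisfies \eqref{e1.2} is a quadratic polynomial.
\end{theo}

The bound \eqref{e1.2} confines $\Omega_t$ to a ball of radius $C\sqrt t$, and the proof in \cite{HJ} starts from this diameter bound. Moreover, \eqref{e1.2} fails for the admissible quadratic solutions whose Hessian is not positive definite. Our first result is a condition which is necessary and sufficient among \emph{all} admissible solutions, and whose only quantitative part is a bound on measure. Below, a quadratic polynomial means a polynomial of degree at most two.

\begin{theo}\label{t1.3}
Let $2\leq k\leq n-1$, and let $u\in C^\infty(\R^n)$ be an admissible solution of \eqref{e1.1}. Then $u$ is a quadratic polynomial if and only if there is a quadratic polynomial $P$ with $D^2P\in\overline{\Gamma}_k$, such that $u-P\to+\infty$ at infinity and
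\begin{equation}\label{e1.5}
 \liminf_{t\to\infty}t^{-n/2}\big|\{u-P<t\}\big|<\infty.
\end{equation}
\end{theo}

No rate is imposed on the convergence $u-P\to+\infty$, and no upper bound is imposed on $u$. In particular, a solution which lies above a quadratic polynomial with Hessian in $\Gamma_k$, definite or not, is quadratic. Taking $P=0$, we obtain the criteria of Theorem \ref{t1.1} without convexity.

\begin{theo}\label{t1.4}
Let $2\leq k\leq n-1$, and let $u\in C^\infty(\R^n)$ be any solution of \eqref{e1.1} which tends to $+\infty$ at infinity, normalized by $\min u=u(0)=0$. Then the following are equivalent:
\begin{enumerate}
 \item[(a)] $u$ is a quadratic polynomial;
 \item[(b)] the reverse isoperimetric inequality \eqref{e1.4} holds;
 \item[(c)] the volume growth \eqref{e1.3} holds.
\end{enumerate}
\end{theo}

Theorem \ref{t1.4} contains Theorem \ref{t1.1}, and also Theorem \ref{t1.2} for $2\leq k\leq n-1$. Both new theorems come from the following a priori estimate, in which nothing is assumed about the shape of the domain.

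\begin{theo}\label{t1.5}
Let $2\leq k\leq n-1$, let $\Omega\subset\R^n$ be a bounded open set, and let $P$ be a quadratic polynomial with $Q\equiv D^2P\in\overline\Gamma_k$. Suppose that $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ is admissible and
\begin{equation}\label{e1.6}
 \begin{cases}
  S_k(D^2u)=1,\ \ u<P, & \forall x\in\Omega,\\
  u=P, & \forall x\in\partial\Omega.
 \end{cases}
\end{equation}
Then
\begin{equation}\label{e1.7}
 \sup_\Omega\,(P-u)\leq C|\Omega|^{2/n},
\end{equation}
where $C$ depends only on $n,k$ and $|Q|$. Furthermore, for each $\eta>0$, every connected component $E$ of $\{P-u\geq\eta|\Omega|^{2/n}\}$ satisfies
\begin{equation}\label{e1.8}
 \operatorname{diam}E\leq C_\eta|\Omega|^{1/n},\qquad \sup_E|D^2u|\leq C_\eta,
\end{equation}
where $C_\eta$ depends only on $n,k,|Q|$ and $\eta$.
\end{theo}

Unimodular images of a ball show that both parts of \eqref{e1.8} are false for $k=n$. The interior estimate of Chou-Wang \cite{CW} depends on a gradient bound, and those of \cite{BW,HJ} depend on the diameter. For $P=0$, inequality \eqref{e1.7} can be read off from John's lemma when $\Omega$ is convex, and from the potential estimates of Labutin \cite{L} and Phuc-Verbitsky \cite{PV} when $2k<n$. When $2k\geq n$ the fundamental solution does not decay, and potential estimates leave a factor which grows with the diameter. We do not know an earlier proof of \eqref{e1.7} on non-convex domains in this range.

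To see why volume should be enough, consider a quadratic solution of depth one on an ellipsoid with semi-axes $a_1\leq\cdots\leq a_n$. The equation gives $a_1\cdots a_k\approx1$. So the volume is comparable to $a_{k+1}\cdots a_n$, and it controls $a_n$ when $k<n$. A non-convex sub-level set has no such axes. It may contain long curved sheets, with several different thicknesses which change from point to point. We find substitutes for the axes one at a time, as the radii at which the measures $S_l(D^2u)dx$ overtake one another. A monotonicity formula links these radii. Its exponent is exactly critical, but it improves on large scales when $k<n$, and this gain bounds the diameter.

Our results do not settle the conjecture of Chang-Yuan \cite{CY} that semiconvexity alone implies the Bernstein property for $k\geq3$, and they do not recover the theorem of \cite{ZZ}. We also do not know whether (b) and (c) hold automatically under the assumptions of Theorem \ref{t1.4}.

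The paper is arranged as follows. Section 2 contains two algebraic lemmas, and Section 3 the monotonicity formula. A lower bound for the local volume is proved in Section 4 for $2k\leq n$, and in Section 5 for $2k>n$. Theorem \ref{t1.5} is proved in Section 6, and Theorems \ref{t1.3} and \ref{t1.4} in Section 7.

\section{Newton tensors and two algebraic lemmas}

From now on $2\leq k\leq n-1$, and
\begin{equation}\label{e2.1}
 \beta\equiv\frac nk,\qquad \gamma\equiv2-\beta,\qquad \delta\equiv\frac1{k^2}.
\end{equation}
We put $S_0=1$, and write $(\lambda|i)$ for the vector $\lambda$ with its $i$-th entry deleted. For $0\leq l\leq k-1$, the Newton tensor $T_l(A)\equiv DS_{l+1}(A)$ has the eigenvalues $S_l(\lambda|i)$, where $\lambda=\lambda(A)$. It satisfies
$$
 \tr T_l=(n-l)S_l,\qquad T_l:A=(l+1)S_{l+1},
$$
and $T_l(D^2u)$ is divergence free. We use the following standard facts; see \cite{G,CNS3,XW}.
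\begin{itemize}
 \item $\Gamma_k$ is an open convex cone, and is the component of $\{S_k>0\}$ which contains the positive definite matrices. The function $S_k^{1/k}$ is concave, hence superadditive, on $\overline\Gamma_k$.
 \item If $A\in\Gamma_k$, then $T_l(A)>0$ for $l\leq k-1$, and the restriction of $A$ to any hyperplane lies in the cone $\Gamma_{k-1}$ of dimension $n-1$.
 \item If $A,B\in\overline\Gamma_k$ and $j\leq k$, then all coefficients of the polynomial $t\mapsto S_j(tA+B)$ are nonnegative (G{\aa}rding's inequality). In particular $T_l(A):B\geq0$ for $l\leq k-1$.
\end{itemize}

The first lemma says that no direction carries too much of the trace of $T_l$. The bound improves when $T_l$ is nearly degenerate, and this is the source of the gain for $k<n$.

\begin{lemm}\label{l2.1}
Let $A\in\Gamma_k$ and $0\leq l\leq k-1$, and let $\tau_l$ be the smallest eigenvalue of $T_l=T_l(A)$. For every unit vector $e$,
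\begin{eqnarray}
 (k-l)\beta\,T_l(e,e)&\leq&\tr T_l,\label{e2.2}\\
 (k-l)(\beta+\delta)\,T_l(e,e)&\leq&\tr T_l+C(n,k)\tau_l.\label{e2.3}
\end{eqnarray}
\end{lemm}

\noindent\textbf{Proof.} Let $\lambda=\lambda(A)$. Choose $i\neq j$ such that $S_l(\lambda|i)$ and $S_l(\lambda|j)$ are the largest and the smallest eigenvalue of $T_l$. Consider the vector
$$G=(1,\cdots,1)-be_i+Ke_j.$$
For $1\leq p\leq m$, the vector $(1-b,1,\cdots,1)\in\R^m$ lies in $\Gamma_p$ when $b<m/p$. Hence $G\in\overline\Gamma_k$ if $b=\beta$ and $K=0$. Since
$$
 \frac{n-1}{k-1}-\frac nk=\frac{n-k}{k(k-1)}>\delta,
$$
we also have $G\in\Gamma_k$ if $b=\beta+\delta$ and $K=K(n,k)$ is large. In both cases the coefficient of $t^l$ in $S_k(t\lambda+G)$ is nonnegative. This coefficient equals
\begin{multline*}
 \binom{n-l}{k-l}S_l(\lambda)+\binom{n-1-l}{k-1-l}\Big(KS_l(\lambda|j)-bS_l(\lambda|i)\Big)\\
 -bK\binom{n-2-l}{k-2-l}S_l(\lambda|ij).
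\end{multline*}
The last term is absent if $l=k-1$. If $l\leq k-2$, it is nonpositive because $S_l(\lambda|ij)>0$. Dropping it, we get
$$
 bS_l(\lambda|i)\leq\frac{n-l}{k-l}S_l(\lambda)+KS_l(\lambda|j),
$$
which gives both inequalities. $\Box$\\

The second lemma is due to Hu-Jiao \cite{HJ}. We include a short proof.

\begin{lemm}\label{l2.2}
Let $N=n-k+1$ and $\vartheta\equiv(2-1/N)/k\in(0,1)$. Suppose that $a\in\Gamma_{k-1}\subset\R^{n-1}$ and $a_i<1$ for all $i$. Put $b_i=a_i/(1-a_i)$. Then $(b,\vartheta)\in\overline\Gamma_k$.
\end{lemm}

\noindent\textbf{Proof.} Let $p(z)=\prod_i(1+zb_i)$. For $z\in[0,1]$ we have $1+zb_i>0$ and $b_i/(1+zb_i)\geq a_i$. Therefore
$$
 p^{(j)}(z)=j!\,p(z)\,S_j\Big(\frac{b_1}{1+zb_1},\cdots,\frac{b_{n-1}}{1+zb_{n-1}}\Big)>0,\ \ \forall j\leq k-1.
$$
In particular $b\in\Gamma_{k-1}$, and it remains to show that $S_k(b)+\vartheta S_{k-1}(b)\geq0$.

The polynomial $h=p^{(k-2)}$ has real roots and degree at most $N$, and $h,h'>0$ on $[0,1]$. So $h(z)=h(0)\prod_{i=1}^N(1+zc_i)$ with $c_1\geq\cdots\geq c_N>-1$, and
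$$
 s\equiv\sum_ic_i>0,\qquad \sum_i\frac{c_i}{1+c_i}=s-\sum_i\frac{c_i^2}{1+c_i}>0.
$$
It follows that $\sum_ic_i^2\leq(1+c_1)s$ and $\sum_{i\geq2}c_i/(1+c_i)>-1$. By Jensen's inequality, the latter implies $\sum_{i\geq2}c_i>-(N-1)/N$, that is, $c_1<s+1-1/N$. Thus
$$
 \frac{h''(0)}{h(0)}=s^2-\sum_ic_i^2\geq-\Big(2-\frac1N\Big)s=-\Big(2-\frac1N\Big)\frac{h'(0)}{h(0)}.
$$
Since $h''(0)=k!S_k(b)$ and $h'(0)=(k-1)!S_{k-1}(b)$, the lemma follows. $\Box$\\

\section{A monotonicity formula for weighted Hessian measures}

In Sections 3--5, $u$ is as in Theorem \ref{t1.5}. We put $w\equiv P-u$ in $\Omega$ and $w\equiv0$ outside, and we assume the normalization
\begin{equation}\label{e3.1}
 0\leq w\leq1,\qquad |\Omega|\leq1.
\end{equation}
Constants $C,c>0$ depend only on $n,k$ unless another dependence is indicated. We abbreviate $S_l=S_l(D^2u)$ and $T_l=T_l(D^2u)$.

For a level $s\in(0,1)$, the function $w_s\equiv(w-s)_+$ has compact support in $\Omega$. Define the finite measures
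$$
 \mu_l^s\equiv w_s^{k+1-l}S_l\,dx,\qquad l=0,1,\cdots,k.
$$
They decrease as $s$ increases. By \eqref{e3.1} and the equation,
\begin{equation}\label{e3.2}
 \mu_0^s(F)\leq|\Omega\cap F|,\qquad \mu_k^s(F)\leq|\Omega\cap F|\leq1
\end{equation}
for every Borel set $F$. Next, we set
$$
 \varphi(\rho)\equiv\rho^\beta\max\{1,\rho\}^\delta,\qquad
 g(\rho)\equiv\frac{\rho^2}{\varphi(\rho)}=\rho^\gamma\max\{1,\rho\}^{-\delta},
$$
and define the densities
$$
 \Theta_l^s(z,\rho)\equiv\frac{\mu_l^s(B_\rho(z))}{\varphi(\rho)^{k-l}}.
$$
Both $\varphi$ and $g$ change by a bounded factor when $\rho$ is doubled. Since $\beta k=n$, we have
\begin{equation}\label{e3.3}
 \lim_{\rho\to0}\Theta_0^s(z,\rho)=|B_1|\,w_s(z)^{k+1}.
\end{equation}

Let $l\leq k-1$ and $m=k+1-l\geq2$. Then $w_s^m\in C^{1,1}$, and
$$T_l:D^2w=T_l:Q-(l+1)S_{l+1}\geq-(l+1)S_{l+1}.$$
Integrating by parts twice and discarding the nonnegative term which contains $T_l(Dw,Dw)$, we obtain
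\begin{equation}\label{e3.4}
 \int w_s^m\,T_l:D^2\zeta=\int\zeta\,T_l:D^2(w_s^m)\geq-C\int\zeta\,d\mu_{l+1}^s
\end{equation}
for every nonnegative $\zeta\in C^2(\R^n)$.

We first show that $T_l$ is nearly degenerate on average in large balls, because $\Omega$ fills only a small part of them. The auxiliary Monge-Amp\`ere equation is used as in the Aleksandrov-Bakelman-Pucci estimate.

\begin{lemm}\label{l3.1}
For every ball $B_\rho=B_\rho(z)$ and every $l\leq k-1$,
$$
 \int_{B_\rho}w_s^m\tau_l\leq C\rho^{-1}\mu_l^s(B_{2\rho})+C\rho\,\mu_{l+1}^s(B_{2\rho}).
$$
\end{lemm}

\noindent\textbf{Proof.} Choose a smooth function $f>0$ on $\overline B_{4\rho}$ such that $f\geq1$ on $\supp w_s\cap\overline B_{4\rho}$ and $\int f\leq2$. By \cite{CNS1}, there is a smooth convex solution of $\det D^2\psi=f$ in $B_{4\rho}$ with zero boundary values. Aleksandrov's maximum principle gives $0\leq-\psi\leq C\rho$, and hence $|D\psi|\leq C$ in $B_{2\rho}$.

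Take a cut-off function $\xi\geq0$ supported in $B_{2\rho}$, with $\xi=1$ on $B_\rho$ and $\rho|D\xi|+\rho^2|D^2\xi|\leq C$. Applying \eqref{e3.4} to $\zeta=-\xi\psi$ yields
$$
 \int\xi w_s^m\,T_l:D^2\psi\leq C\rho^{-1}\mu_l^s(B_{2\rho})+C\rho\,\mu_{l+1}^s(B_{2\rho}).
$$
On the support of $\xi w_s$ we have $T_l:D^2\psi\geq\tau_l\,\triangle\psi\geq n\tau_l$. $\Box$\\

The next proposition is of the same nature as the monotonicity of Lelong numbers and of varifold densities. For Hessian measures, compare \cite{TW,L}.

\begin{prop}\label{p3.1}
For $z\in\R^n$, $0<\rho\leq R$ and $0\leq l\leq k-1$,
\begin{equation}\label{e3.5}
 \Theta_l^s(z,\rho)\leq C\Theta_l^s(z,R)+C\int_\rho^Rg(r)\,\Theta_{l+1}^s(z,r)\frac{dr}r.
\end{equation}
\end{prop}

\noindent\textbf{Proof.} We omit $s$ and $z$ from the notation. We may assume $\rho\leq R/8$, since otherwise the inequality is trivial. Fix a smooth nonincreasing function $\chi$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $r>0$ write $t=|x-z|/r$ and $e=(x-z)/|x-z|$, and put
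$$
 J(r)\equiv\int\chi(t)\,d\mu_l,\qquad \zeta(x)\equiv r^2\int_t^\infty t'\chi(t')\,dt'.
$$
Then $0\leq\zeta\leq r^2$, $\zeta$ vanishes outside $B_r$, and
$$
 D^2\zeta=-\chi(t)I+t|\chi'(t)|\,e\otimes e,\qquad rJ'(r)=\int t|\chi'(t)|\,d\mu_l.
$$
By \eqref{e3.4},
$$
 (n-l)J(r)\leq\int t|\chi'(t)|\,w_s^m\,T_l(e,e)+Cr^2\mu_{l+1}(B_r).
$$
Using \eqref{e2.2}, we get for every $r>0$
\begin{equation}\label{e3.6}
 rJ'(r)\geq(k-l)\beta J(r)-Cr^2\mu_{l+1}(B_r).
\end{equation}
Using instead \eqref{e2.3}, Lemma \ref{l3.1} and $\mu_l(B_{2r})\leq J(4r)$, we get for $r\geq1$
\begin{equation}\label{e3.7}
 rJ'(r)\geq(k-l)(\beta+\delta)J(r)-Cr^2\mu_{l+1}(B_{2r})-Cr^{-1}J(4r).
\end{equation}

Let $r_0\geq1$ be a constant to be fixed, and put
$$
 H(r)\equiv\Big(r^\beta\max\{1,r/r_0\}^\delta\Big)^{l-k}J(r).
$$
We use \eqref{e3.6} for $r<r_0$ and \eqref{e3.7} for $r>r_0$. This gives
$$
 rH'(r)\geq-C(r_0)\,g(r)\Theta_{l+1}(2r)-C_1r^{-1}H(4r)\,\mathbf 1_{\{r>r_0\}},
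$$
where $C_1\geq1$ does not depend on $r_0$. Fix $r_0=2C_1$. Let $\mathcal H$ be the maximum of $H$ on $[2\rho,R/4]$, and note that $H\leq C\Theta_l(R)$ on $[R/4,R]$. Integrating from the maximum point to $R/4$, we find
$$
 \mathcal H\leq C\Theta_l(R)+C\int_\rho^Rg(r)\Theta_{l+1}(r)\frac{dr}r+\frac12\Big(\mathcal H+C\Theta_l(R)\Big).
$$
Since $\Theta_l(\rho)\leq CH(2\rho)\leq C\mathcal H$, this proves \eqref{e3.5}. $\Box$\\

\section{Local volume bound in the case $2k\leq n$}

The main step towards Theorem \ref{t1.5} is that a definite amount of volume lies near every point of definite depth.

\begin{theo}\label{t4.1}
Assume \eqref{e3.1}. For each $\eta\in(0,1]$ there are positive constants $R_\eta$ and $c_\eta$, depending only on $n,k,|Q|$ and $\eta$, such that
\begin{equation}\label{e4.1}
 |\Omega\cap B_{R_\eta}(z)|\geq c_\eta\qquad\text{whenever }w(z)\geq\eta.
\end{equation}
\end{theo}

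When $2k\leq n$, this follows from Proposition \ref{p3.1} and a contact set argument.

\begin{lemm}\label{l4.1}
If $w(z)\geq\eta$, then
$$\sum_{l=0}^{k-1}\mu_l^{\eta/4}(B_1(z))\geq c(n,k,|Q|,\eta)>0.$$
\end{lemm}

\noindent\textbf{Proof.} Let $r_1=\sqrt{\eta/32}$ and $x\in B_{r_1}(z)$. The function $y\mapsto w(y)-16|y-x|^2$ is at least $\eta/2$ at $y=z$. So at any of its maximum points $y$ we have $w(y)\geq\eta/2$, $|y-x|\leq1/4$, and
$$
 x=y-\frac{Dw(y)}{32},\qquad D^2w(y)\leq32I.
$$
Let $\mathcal C\equiv\{y\in B_1(z)\,|\ w(y)\geq\eta/2,\ D^2w(y)\leq32I\}$. By the area formula,
\begin{equation}\label{e4.2}
 |B_{r_1}|\leq\int_{\mathcal C}\det\Big(I-\frac{D^2w}{32}\Big)\leq C(n,|Q|)\int_{\mathcal C}\prod_{i=1}^n(1+|\lambda_i|),
\end{equation}
where $\lambda_1\geq\cdots\geq\lambda_n$ are the eigenvalues of $D^2u$.

On $\mathcal C$ we have $\lambda_n\geq-K$ with $K=|Q|+32$. For large $\Lambda=\Lambda(n,k,K)$, the vector with $k$ entries $\Lambda$ and $n-k$ entries $-K$ lies in $\Gamma_k$ and has $S_k>1$. Hence $\lambda_k\leq\Lambda$ on $\mathcal C$. Moreover $\lambda_1,\cdots,\lambda_k$ are positive. For $1\leq l\leq k-1$, iterating the inequality $S_l(\lambda)\geq\lambda_1S_{l-1}(\lambda|1)$ gives $S_l\geq\lambda_1\cdots\lambda_l$. Therefore
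$$
 \prod_{i=1}^n(1+|\lambda_i|)\leq C(n,k,|Q|)\sum_{l=0}^{k-1}S_l\ \ \text{ on }\mathcal C.
$$
Since $w_{\eta/4}\geq\eta/4$ on $\mathcal C$, the lemma follows from \eqref{e4.2}. $\Box$\\

\noindent\textbf{Proof of Theorem \ref{t4.1} for $2k\leq n$.} In this case $\gamma\leq0$, so $g(r)\leq r^{-\delta}$ for $r\geq1$. Take $s=\eta/4$. For $l\leq k-1$ we have $\Theta_l^s(z,R)\to0$ as $R\to\infty$, because $\mu_l^s$ is finite. So \eqref{e3.5} gives
$$
 \sup_{\rho\geq1}\Theta_l^s(z,\rho)\leq C\int_1^\infty r^{-\delta}\Theta_{l+1}^s(z,r)\frac{dr}r.
$$
By \eqref{e3.2} and downward induction on $l$, it follows that for every $R\geq1$,
$$
 \sum_{l=0}^{k-1}\mu_l^s(B_1(z))\leq C\int_1^\infty r^{-\delta}|\Omega\cap B_r(z)|\frac{dr}r\leq C|\Omega\cap B_R(z)|+CR^{-\delta}.
$$
We obtain \eqref{e4.1} from Lemma \ref{l4.1} by taking $R$ large. $\Box$\\

\section{Selection of scales and the case $2k>n$}

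In this section $2k>n$. Then $\gamma\geq1/k>\delta$, so $g$ is increasing and
\begin{equation}\label{e5.1}
 g(\rho)\leq\rho^\gamma,\qquad g(\rho)\leq\Big(\frac\rho R\Big)^{\gamma-\delta}g(R),\ \ \forall\,0<\rho\leq R.
\end{equation}
The integral in \eqref{e3.5} is now governed by large radii, and we can no longer let $R\to\infty$. We first record what Proposition \ref{p3.1} gives on a fixed ball.

\begin{lemm}\label{l5.1}
(i) For all $z\in\R^n$ and $R>0$,
\begin{equation}\label{e5.2}
 w_s(z)^{k+1}\leq C\Theta_0^s(z,R)+Cg(R)\sup_{\rho\leq R}\Theta_1^s(z,\rho).
\end{equation}

(ii) Let $1\leq j\leq k$. Suppose that $\Theta_j^s(z,\rho)\leq N$ for all balls $B_\rho(z)\subset B_{4r}(y)$, and that $\Theta_l^s(y,4r)\leq Ng(r)^{j-l}$ for all $l<j$. Then
$$
 \Theta_l^s(z,\rho)\leq CNg(r)^{j-l},\qquad\forall\,l\leq j,\ \ B_\rho(z)\subset B_{2r}(y).
$$
\end{lemm}

\noindent\textbf{Proof.} By \eqref{e3.5} and \eqref{e5.1},
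$$
 \sup_{\rho\leq R}\Theta_l^s(z,\rho)\leq C\Theta_l^s(z,R)+Cg(R)\sup_{\rho\leq R}\Theta_{l+1}^s(z,\rho).
$$
The case $l=0$ and \eqref{e3.3} give (i). For (ii), take $R=2r$ and note that $B_{2r}(z)\subset B_{4r}(y)$, so that $\Theta_l^s(z,2r)\leq C\Theta_l^s(y,4r)$. Now argue by downward induction on $l$. $\Box$\\

The next proposition takes the place of John's lemma. It says that a measure $\mu_j$ with bounded densities cannot be concentrated on a set of small volume. Each step of its proof selects one thickness of $\Omega$.

\begin{prop}\label{p5.1}
Let $0\leq j\leq k-1$, $0<s'<s<1$ and $r,\kappa,N>0$. Suppose that
\begin{equation}\label{e5.3}
 \mu_j^s(B_r(x))\geq\kappa\,|\Omega\cap B_{2r}(x)|>0
\end{equation}
and
\begin{equation}\label{e5.4}
 \Theta_l^{s'}(z,\rho)\leq Ng(r)^{j-l},\qquad\forall\,l\leq j,\ \ B_\rho(z)\subset B_{2r}(x).
\end{equation}
If $L\geq2$ satisfies $s-s'\geq1/L$ and $Ng(r)^j\leq e^L$, then
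\begin{equation}\label{e5.5}
 \kappa^{\gamma/2}\leq CL^CN.
\end{equation}
\end{prop}

\noindent\textbf{Proof.} We use induction on $j$. The set $F\equiv B_r(x)\cap\{w>s\}$ is not empty, by \eqref{e5.3}. If $j=0$, then $\kappa\leq1$ by \eqref{e3.2}. Also $N\geq|B_1|L^{-k-1}$, by \eqref{e5.4} and \eqref{e3.3} at a point of $F$. So \eqref{e5.5} holds. Now let $j\geq1$.

\medskip
\noindent\emph{Step 1: a radius at each point of $F$.} Fix $y\in F$ and a level $a\in[s',(s+s')/2]$. We call a radius $\rho=2^{-m}r$, where $m\geq4$ is an integer, \emph{$a$-active} if
\begin{equation}\label{e5.6}
 \Theta_i^a(y,\rho)\geq Ng(\rho)^{j-i}\quad\text{for some }i<j.
\end{equation}
We claim that $2^{-m}r$ is $a$-active for $m=m_1\equiv\lceil C_2L\rceil$, where $C_2=C_2(n,k)$ is large. Indeed $w_a(y)\geq1/(2L)$, so \eqref{e5.2} and \eqref{e5.4} give
$$
 (2L)^{-k-1}\leq C\Theta_0^a(y,\rho)+CNg(\rho)g(r)^{j-1},
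$$
while by \eqref{e5.1},
$$
 Ng(\rho)^j\leq Ng(\rho)g(r)^{j-1}\leq2^{-m(\gamma-\delta)}e^L.
$$
For large $C_2$, these imply $\Theta_0^a(y,\rho)\geq cL^{-k-1}\geq Ng(\rho)^j$, as claimed.

The largest $a$-active radius is thus a nonincreasing function of $a$ which takes fewer than $m_1$ values. Divide $[s',(s+s')/2]$ into $m_1$ equal parts. Then there are two consecutive division points $a'<a$ with the same largest active radius, which we denote by $\rho_y$. We have $a-a'\geq cL^{-2}$, and \eqref{e5.6} holds for $\rho=\rho_y$ and some $i<j$. Moreover,
\begin{equation}\label{e5.7}
 \Theta_l^{a'}(y,4\rho_y)\leq CNg(\rho_y)^{j-l},\ \ \forall\,l<j.
\end{equation}
If $4\rho_y\leq r/16$, this holds because $4\rho_y$ is not $a'$-active. Otherwise $\rho_y\geq r/32$, and it follows from \eqref{e5.4}. The numbers $a,a',i$ may depend on $y$.

\medskip
\noindent\emph{Step 2: choice of the point.} Since $\rho_y\leq r/16$, all balls $B_{10\rho_y}(y)$ lie in $B_{2r}(x)$. By Vitali's lemma, there are finitely many points $y\in F$ such that the balls $B_{2\rho_y}(y)$ are disjoint and the balls $B_{10\rho_y}(y)$ cover $F$. Summing over these points and using \eqref{e5.3}, we get
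$$
 \sum\mu_j^s(B_{10\rho_y}(y))\geq\mu_j^s(B_r(x))\geq\kappa\sum|\Omega\cap B_{2\rho_y}(y)|.
$$
Hence one of these points, which we now fix, satisfies
$$
 \kappa\,|\Omega\cap B_{2\rho}(y)|\leq\mu_j^s(B_{10\rho}(y))\leq CN\varphi(\rho)^{k-j},\qquad\rho\equiv\rho_y.
$$
The second inequality is \eqref{e5.4} with $l=j$. On the other hand, \eqref{e5.6} can be rewritten as
$$\mu_i^a(B_\rho(y))\geq N\rho^{2(j-i)}\varphi(\rho)^{k-j}.$$
Therefore
\begin{equation}\label{e5.8}
 \mu_i^a(B_\rho(y))\geq\kappa'\,|\Omega\cap B_{2\rho}(y)|>0,\qquad\kappa'\equiv c\kappa\rho^{2(j-i)}.
\end{equation}

\medskip
\noindent\emph{Step 3: induction.} By \eqref{e5.4} with $l=j$, \eqref{e5.7} and Lemma \ref{l5.1}(ii),
\begin{equation}\label{e5.9}
 \Theta_l^{a'}(z,\rho')\leq N'g(\rho)^{i-l},\qquad N'\equiv CNg(\rho)^{j-i},
\end{equation}
for all $l\leq i$ and all balls $B_{\rho'}(z)\subset B_{2\rho}(y)$. Also $N'g(\rho)^i\leq Ce^L$. So \eqref{e5.8} and \eqref{e5.9} are the hypotheses of the proposition for the index $i<j$, the ball $B_\rho(y)$ and the levels $a'<a$, with $CL^2$ in place of $L$. The induction hypothesis and \eqref{e5.1} give
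$$
 \kappa^{\gamma/2}\rho^{\gamma(j-i)}\leq CL^CNg(\rho)^{j-i}\leq CL^CN\rho^{\gamma(j-i)}.
$$
The powers of $\rho$ cancel, and \eqref{e5.5} follows. $\Box$\\

We now apply the proposition on the largest relevant scale. There $g(r)=r^{\gamma-\delta}$, and the factor $r^{-\delta}$ beats the logarithmic loss in \eqref{e5.5}. The level is chosen as in Borel's growth lemma for monotone functions.

\medskip
\noindent\textbf{Proof of Theorem \ref{t4.1} for $2k>n$.} Let $w(z)\geq\eta$. For $a\in[\eta/4,\eta/2]$, let $m(a)$ be the largest integer $m\geq1$ such that $r=2^m$ satisfies
\begin{equation}\label{e5.10}
 \mu_i^a(B_r(z))\geq r^{2(k-i)}\quad\text{for some }i<k,
\end{equation}
and put $m(a)=0$ if there is no such integer. The function $m(a)$ is nonincreasing. It is bounded, since the measures $\mu_i^{\eta/4}$ are finite.

The inequality in \eqref{e5.10} is the same as $\Theta_i^a(z,r)\geq g(r)^{k-i}$. For $r=2^{m(a)}$ it fails at the radius $4r$, for every $i<k$. Also $\Theta_k^a\leq1$ by \eqref{e3.2}. So Lemma \ref{l5.1}(ii) gives, with $r=2^{m(a)}$,
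\begin{equation}\label{e5.11}
 \Theta_l^a(y,\rho)\leq Cg(r)^{k-l},\qquad\forall\,l\leq k,\ \ B_\rho(y)\subset B_{2r}(z).
\end{equation}

We claim that $m(\eta/2)\leq C(n,k,\eta)$. We may assume $m(\eta/2)\geq1$. Starting from $a_0=\eta/2$, define
$$
 a_{q+1}=a_q-\frac{\eta}{8\,m(a_q)^2},
$$
and stop as soon as $m(a_{q+1})=m(a_q)$. Until then the integers $m(a_q)$ increase strictly. Since $\frac18\sum_{m\geq1}m^{-2}<\frac14$, all these levels stay in $[\eta/4,\eta/2]$. Since $m(\cdot)$ is bounded, the process stops. We obtain levels $s'<s$ with
$$
 m(s')=m(s)\equiv m\geq m(\eta/2),\qquad s-s'=\frac\eta{8m^2}.
$$

Let $r=2^m$, and let $i<k$ be as in \eqref{e5.10} for the level $s$. Since $|\Omega|\leq1$, condition \eqref{e5.3} holds on $B_r(z)$ with $j=i$ and $\kappa=r^{2(k-i)}$. By \eqref{e5.11} for the level $s'$, condition \eqref{e5.4} holds with $N=Cg(r)^{k-i}$. We may take $L=Cm^2/\eta$. Proposition \ref{p5.1} yields
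$$
 r^{\gamma(k-i)}\leq C\Big(\frac{m^2}\eta\Big)^Cr^{(\gamma-\delta)(k-i)}.
$$
Hence $2^{\delta m}\leq C(m^2/\eta)^C$, which proves the claim.

By the claim and \eqref{e5.11}, we have $\Theta_1^{\eta/2}(z,\rho)\leq C(n,k,\eta)$ for all $\rho\leq1$. Inserting this into \eqref{e5.2} and using \eqref{e3.2}, we find that for $R\leq1$,
$$
 (\eta/2)^{k+1}\leq CR^{-n}|\Omega\cap B_R(z)|+C(n,k,\eta)R^\gamma.
$$
A small choice of $R=R(n,k,\eta)$ gives \eqref{e4.1}. $\Box$\\

\section{Interior estimates and the proof of Theorem \ref{t1.5}}

Once the diameter is bounded, we need to keep the points of definite depth away from the boundary. For $P=0$ this was done by Hu-Jiao \cite{HJ}, who used a power of the distance function as a barrier. For general $P$ the level sets of $P-u$ need not be $(k-1)$-convex. We therefore combine their algebraic lemma with the doubling of variables of Ishii-Lions \cite{IL}.

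\begin{lemm}\label{l6.1}
Let $G$ be a bounded smooth domain of diameter at most $D$, and let $P,Q$ be as in Theorem \ref{t1.5}. Let $u\in C^\infty(\overline G)$ be an admissible solution of $S_k(D^2u)=1$. Suppose that $w=P-u$ is positive in $G$, and that $w=0$ and $Dw\neq0$ on $\partial G$. Put $\alpha\equiv(1-\vartheta)/2$. Then for each $\varepsilon>0$ there is $K=K(n,k,|Q|,D,\varepsilon)$ such that
\begin{equation}\label{e6.1}
 w(x)\leq K\dist(x,\partial G)^\alpha+\varepsilon D^2,\ \ \forall x\in G.
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} Fix $x_0\in G$ and consider
$$
 \Psi(x,y)\equiv w(x)-w(y)-K|x-y|^\alpha+\varepsilon|x-x_0|^2,\qquad x,y\in\overline G.
$$
If $\Psi$ attains its maximum on the diagonal, then $\Psi\leq\varepsilon D^2$ and \eqref{e6.1} follows. Suppose that the maximum is attained at $(x,y)$ with $x\neq y$. Since $\Psi(x,y)\geq\Psi(x,x)$, we have $w(x)>w(y)$, and so $x\in G$. Put
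$$
 d=|x-y|,\qquad e=\frac{x-y}d,\qquad \Lambda=K\alpha d^{\alpha-2}\geq K\alpha D^{\alpha-2}.
$$
If $y\in G$, then $Dw(y)=\Lambda d\,e$. If $y\in\partial G$, then $y$ is a nearest boundary point to $x$. So $e$ is the inner normal at $y$, and differentiating in the direction $e$ gives $|Dw(y)|\geq\Lambda d$. In both cases
$$
 \theta\,Dw(y)=\Lambda d\,e\quad\text{for some }\theta\in(0,1].
$$

Let $X=X'+X_ee$ with $X'\perp e$, and let $Y\perp e$. Choose a curve $y(t)$ in the level set of $w$ through $y$, with $y(0)=y$ and $y'(0)=Y$. Then
$$\Lambda d\,e\cdot y''(0)=-\theta D^2w(y)(Y,Y).$$
The second derivative of $\Psi(x+tX,y(t))$ at $t=0$ is nonpositive, that is,
$$
 D^2w(x)(X,X)+2\varepsilon|X|^2\leq\Lambda|X'-Y|^2-(1-\alpha)\Lambda X_e^2+\theta D^2w(y)(Y,Y).
$$
Recall that $D^2w=Q-D^2u$, and put $B\equiv\theta D^2u(y)+(1-\theta)Q\in\Gamma_k$. We obtain
\begin{eqnarray*}
 D^2u(x)(X,X)&\geq&B(Y,Y)+Q(X,X)-Q(Y,Y)\\
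 &&-\Lambda|X'-Y|^2+(1-\alpha)\Lambda X_e^2+2\varepsilon|X|^2.
\end{eqnarray*}
With $C_3\equiv1+|Q|+|Q|^2/\varepsilon$, we have
$$Q(X,X)-Q(Y,Y)\geq-\varepsilon|X|^2-(C_3-1)|X-Y|^2.$$
Let $\Lambda'=\Lambda+C_3$. Taking $X=0$ shows that the restriction $a$ of $B/\Lambda'$ to $e^\perp$ satisfies $a<I$. It lies in $\Gamma_{k-1}$. For general $X$,
\begin{eqnarray*}
 D^2u(x)(X,X)&\geq&\Lambda'\Big(a(Y,Y)-|X'-Y|^2\Big)\\
 &&+\Big((1-\alpha)\Lambda-C_3\Big)X_e^2+\varepsilon|X|^2.
\end{eqnarray*}
The maximum over $Y$ of $a(Y,Y)-|X'-Y|^2$ is $b(X',X')$, where $b=a(I-a)^{-1}$. Since $1-\alpha-\vartheta=\alpha$, it follows that
$$
 D^2u(x)\geq\Lambda'\big(b+\vartheta\,e\otimes e\big)+(\alpha\Lambda-2C_3)\,e\otimes e+\varepsilon I.
$$
The first matrix on the right lies in $\overline\Gamma_k$, by Lemma \ref{l2.2}. For large $K$ we have $\alpha\Lambda>2C_3$, and superadditivity of $S_k^{1/k}$ gives
$$
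 1=S_k(D^2u(x))\geq(\alpha\Lambda-2C_3)\,\varepsilon^{k-1}.
$$
This is impossible if $K=K(n,k,|Q|,D,\varepsilon)$ is large enough. $\Box$\\

We also quote two estimates of Chou-Wang \cite[Theorems 3.2 and 4.1]{CW}; see also \cite{XW}. The first one was obtained by Trudinger \cite{T} as well.

\begin{theo}\label{t6.1}
Let $u$ be a smooth admissible solution of $S_k(D^2u)=1$.

(i) If $u$ is defined in $B_r(x)$ and $|u|\leq M$ there, then $|Du(x)|\leq C(n,k,r,M)$.

(ii) Let $u$ be defined on the closure of a bounded domain $G$. Let $v\in C^2(\overline G)$ satisfy $D^2v\in\overline\Gamma_k$ and $v>u$ in $G$, and $v=u$ on $\partial G$. Then $(v-u)^4|D^2u|\leq C$ in $G$, where $C$ depends only on $n,k$ and $\sup_G(|Du|+|Dv|)$.
\end{theo}

\noindent\textbf{Proof of Theorem \ref{t1.5}.} The rescaling $u(rx)/r^2$, $P(rx)/r^2$ preserves \eqref{e1.6}, the matrix $Q$ and all the asserted inequalities.

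First rescale so that $\sup w=1$. Either $|\Omega|>1$, or Theorem \ref{t4.1} with $\eta=1$ gives $|\Omega|\geq c(n,k,|Q|)$. This proves \eqref{e1.7}, with a constant $C\geq1$.

Next rescale so that $C|\Omega|^{2/n}=1$. Then \eqref{e3.1} holds. After renaming $\eta$, it suffices to bound, for each $\eta\in(0,1]$, the diameter of the connected subsets of $\{w\geq\eta\}$ and the Hessian on this set.

Let $E\subset\{w\geq\eta\}$ be connected, and let $z_0\in E$. If $E$ contains a point at distance at least $2NR_\eta$ from $z_0$, then it contains points $z_i$ with $|z_i-z_0|=2iR_\eta$ for $i=0,\cdots,N$. The balls $B_{R_\eta}(z_i)$ are disjoint, so $(N+1)c_\eta\leq1$ by \eqref{e4.1}. This is the diameter bound.

Finally let $w(z)\geq\eta$. By Sard's theorem, choose regular values $s_1\in(\eta/8,\eta/4)$ and $s_2\in(\eta/2,3\eta/4)$ of $w$. Let $G_i$ be the component of $\{w>s_i\}$ which contains $z$. Then $G_2\subset G_1\Subset\Omega$. By the diameter bound for $\eta/8$, the diameter of $G_1$ is at most a constant $D=D(n,k,|Q|,\eta)$. Apply Lemma \ref{l6.1} on $G_1$, with $P-s_1$ in place of $P$ and $\varepsilon D^2=\eta/8$. Since $w-s_1\geq\eta/4$ on $G_2$, we get
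$$
 \dist(G_2,\partial G_1)\geq c(n,k,|Q|,\eta).
$$
After subtracting the same affine function from $u$ and $P$, we may assume that $P(z)=0$ and $DP(z)=0$. Then $|P|$, $|DP|$ and $|u|$ are bounded on $G_1$ in terms of $|Q|$ and $D$. Theorem \ref{t6.1}(i) bounds $|Du|$ on $G_2$. Since $w(z)-s_2\geq\eta/4$, Theorem \ref{t6.1}(ii) with $v=P-s_2$ bounds $|D^2u(z)|$. This completes the proof. $\Box$\\

\noindent\textbf{Remark.} Inequality \eqref{e1.7} implies a Faber-Krahn type bound for the Hessian eigenvalue. Let $\Omega$ be smooth, bounded and uniformly $(k-1)$-convex. Let $v\in C^2(\Omega)\cap C(\overline\Omega)$ be an admissible solution of $S_k(D^2v)=(-\Lambda v)^k$ with $\Lambda>0$ and zero boundary values. By \cite{CNS3}, problem \eqref{e1.6} with $P=0$ has a solution $u$. The comparison principle gives $v\geq\Lambda(\sup|v|)\,u$, and hence
$$\Lambda\geq c(n,k)\,|\Omega|^{-2/n}.$$

\section{Volume growth and reverse isoperimetric inequality}

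\noindent\textbf{Proof of Theorem \ref{t1.3}.} If $u$ is an admissible quadratic polynomial, take $P=u-\varepsilon|x|^2$. For small $\varepsilon>0$ we have $D^2P\in\Gamma_k$, and \eqref{e1.5} is clear.

Conversely, suppose that the open sets $\{u-P<t_j\}$ are bounded and have volume at most $Mt_j^{n/2}$, where $t_j\to\infty$. Fix $x\in\R^n$. For large $j$,
$$
 P(x)+t_j-u(x)\geq\frac{t_j}2\geq\frac12M^{-2/n}\big|\{u-P<t_j\}\big|^{2/n}.
$$
Theorem \ref{t1.5}, applied with the polynomial $P+t_j$, gives $|D^2u(x)|\leq C$ with $C$ independent of $x$.

The set $\{A\in\Gamma_k\,|\ S_k(A)=1,\ |A|\leq C\}$ is a compact subset of $\Gamma_k$. So the concave equation $S_k^{1/k}(D^2u)=1$ is uniformly elliptic along $u$. The Evans-Krylov estimate \cite[Theorem 17.14]{GT} gives
$$[D^2u]_{C^{\alpha_0}(B_R)}\leq CR^{-\alpha_0}$$
for some $\alpha_0>0$ and all $R>0$. Letting $R\to\infty$, we conclude that $D^2u$ is constant. $\Box$\\

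\noindent\textbf{Proof of Theorem \ref{t1.4}.} At the minimum point we have $D^2u\geq0$ and $S_k(D^2u)=1$, so $D^2u\in\Gamma_k$ there. Since $\Gamma_k$ is a component of $\{S_k>0\}$, the solution is admissible everywhere. Thus (c) implies (a), by Theorem \ref{t1.3} with $P=0$.

If (a) holds, then $u$ is a positive definite quadratic form. By scaling, the quotient in \eqref{e1.4} does not depend on $t$, and (b) follows.

It remains to derive (c) from (b). By Maclaurin's inequality, $\triangle u\geq c(n,k)>0$. Since $k\geq2$, the matrix $T_1=\triangle u\,I-D^2u$ is positive definite. Hence for $t>0$,
$$
 \operatorname{div}\frac{Du}{\sqrt{t+|Du|^2}}=\frac{t\triangle u+T_1(Du,Du)}{(t+|Du|^2)^{3/2}}\geq\frac c{\sqrt t}\,\mathbf 1_{\{|Du|\leq\sqrt t\}}.
$$
Multiplying by $(t-u)_+$ and integrating by parts, we get
$$
 \int_{\Omega_t\cap\{|Du|\leq\sqrt t\}}(t-u)\leq C\sqrt t\int_{\Omega_t}|Du|.
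$$
On the rest of $\Omega_t$ we have $t-u\leq t\leq\sqrt t\,|Du|$. Therefore
\begin{equation}\label{e7.1}
 \int_{\Omega_t}(t-u)\leq C\sqrt t\int_{\Omega_t}|Du|.
\end{equation}
By (b), there are a constant $K$ and a sequence of heights $t\to\infty$ along which
$$
 \int_{\Omega_t}|Du|\leq K\Big(\int_{\Omega_t}(t-u)^{\frac n{n-1}}\Big)^{\frac{n-1}n}\leq Kt^{\frac1n}\Big(\int_{\Omega_t}(t-u)\Big)^{\frac{n-1}n}.
$$
Combining this with \eqref{e7.1} gives $\int_{\Omega_t}(t-u)\leq CK^nt^{1+n/2}$. Since $t-u\geq t/2$ on $\Omega_{t/2}$, it follows that $|\Omega_{t/2}|\leq CK^nt^{n/2}$ along the sequence. This is (c). $\Box$\\

\end{document}
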